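\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\Tight}{\mathrm{Tight}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\div}{\operatorname{div}}

\title{A short proof that the space of tight contact structures on $\R^3$ is contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eliashberg and Mishachev proved that the tight contact structures on $\R^3$ which are standard at infinity form a contractible space. We give a shorter proof. It uses no Igusa type theorem, no smooth normal forms of vector fields and no complex geometry, and its combinatorial part is a single counting argument.
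\end{abstract}

\tableofcontents

\section{Introduction}

A contact structure on a $3$-manifold is \emph{tight} if no embedded disc is tangent to it at all of its boundary points. By Bennequin's theorem \cite{Be83}, the standard structure $\zeta_0=\{dz+r^2d\theta=0\}$ on $\R^3$ is tight. Let $\Tight_0(\R^3)$ be the space of tight contact structures which agree with $\zeta_0$ outside a compact set. It carries the direct limit, over compact sets, of the $C^\infty$-topologies. We give a new proof of the following result.

\begin{thm}[Eliashberg--Mishachev \cite{EM21}]\label{thm:main}
The space $\Tight_0(\R^3)$ is contractible.
\end{thm}

Write $\Diff_0(\R^n)$ for the group of compactly supported diffeomorphisms. It is weakly contractible for $n=2$ by Smale's theorem \cite{Sm59}, and for $n=3$ by Hatcher's theorem \cite{Ha83}. Gray's theorem \cite{Gr59} makes $f\mapsto f_*\zeta_0$ a Serre fibration $\Diff_0(\R^3)\to\Tight_0(\R^3)$. Hence, as noted in \cite{EM21}, we get

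\begin{cor}
The group of compactly supported contactomorphisms of $(\R^3,\zeta_0)$ is weakly contractible.
\end{cor}

Connectedness of $\Tight_0(\R^3)$ is due to Eliashberg \cite{El92}, who introduced taming functions to prove it. These functions were studied further by Vogel \cite{Vo11}. Other proofs of connectedness were given by Giroux \cite{Gi00} and recently by Scharitzer \cite{Sc26}. For the parametric statement we know of no complete proof other than that of \cite{EM21}, where a partial approach by J\"anichen is also mentioned. See \cite{FMP} for applications.

\subsubsection*{Outline of the argument}

We keep the strategy of \cite{El92,EM21}. One sweeps $\R^3$ by spheres, finds taming functions for their characteristic foliations, extends these functions to the ball, and uses the extensions to refill the ball with a contact structure. There are three simplifications.

First, we do not normalize the singular points, and only ask that they be isolated. An explicit formula gives Lyapunov functions in families near any such point (Section \ref{sec:fol}). This replaces the Igusa type theorem of \cite{EM21}, the wrinkling behind it, and the normal forms of Takens and Ilyashenko--Yakovenko.

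Second, the case analysis which produces an ``allowable'' singular point in \cite{EM21} is replaced by a count: $n-1$ saddles, each adjacent to at most one of $n$ regions, must miss a region (Section \ref{sec:order}). Families of taming functions follow in Section \ref{sec:taming}, and they are extended to the ball in Section \ref{sec:ext}.

Third, the contact form on the ball is given by a version of the Thurston--Winkelnkemper formula \cite{TW75} (Section \ref{sec:fill}). This replaces special taming functions, Smale--Hirsch theory and pseudoconvex hypersurfaces. That a direct construction should exist was suggested in \cite{EM21}.

Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Tightness enters only through Theorem \ref{thm:Giroux}, a classical statement about a single sphere. No result of \cite{EM21} is assumed, and neither is the connectedness theorem of \cite{El92}. Like \cite{EM21}, we do use Hatcher's theorem; it is applied once, in Lemma \ref{lm:generic-ext}.

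\section{Characteristic foliations on a tight sphere}\label{sec:fol}

\subsection{Singular points}

Let $B\subset\R^3$ be the unit ball, $S=\p B$, and $s=1-r^2-z^2$. All contact forms are positive, and families are continuous in the $C^\infty$-topology. Fix an area form $\omega$ on $S$ with $ds\wedge\omega>0$. The characteristic foliation of a contact form $\alpha$ is directed by the field $Z$ defined by $\iota_Z\omega=\alpha|_S$. The contact condition gives $\div Z\neq0$ at the zeros of $Z$. A zero is called \emph{positive} or \emph{negative} according to the sign of $\div Z$.

Let $\TT$ be the set of fields obtained from tight contact forms on $\R^3$. It is $C^\infty$-open by Gray's theorem. We use the following facts; see \cite{Gi91,Gi01}, or \cite[Chapter 4]{Ge08}.

\begin{thm}\label{thm:Giroux}
A field $Z\in\TT$ has no closed orbit. If $Z$ is Morse--Smale, then its sources and the stable manifolds of its positive saddles form a tree.
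\end{thm}

The second claim is Giroux's tightness criterion: the sphere is convex, its dividing set is connected, and the graph in question is a spine of the positive region.

Let $\TT^0\subset\TT$ consist of the fields with finitely many zeros. The linear part at a zero has non-zero trace. By the center manifold theorem an isolated zero is therefore topologically a source, a sink, a saddle or a saddle-node; see \cite[Section 2.2]{Vo16}. The indices are $1,1,-1,0$ respectively. Sources are positive and sinks are negative. A positive saddle-node has just one incoming trajectory, and a negative one has just one outgoing trajectory.

At a degenerate zero choose coordinates $(u,v)$ in which the linear part is $\mu u\,\p_u$, $\mu\ne0$. Let $A$ be the first component of $Z$. The curve $\{A=0\}$ is a graph over the $v$-axis. Let $f(v)$ be the value of the second component on this curve. Then
\begin{equation}\label{eq:local}
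Z=A\,\p_u+\bigl(f(v)+\ell A\bigr)\p_v,\qquad d_0A=\mu\,du,\quad \ell(0)=0,
\end{equation}
for a smooth function $\ell$. Every field close to $Z$ has a presentation of this form in the same chart, with nearby $A,f,\ell$ which depend continuously on the field.

An isolated zero \eqref{eq:local} has the same index as the zero of $A\p_u+f\p_v$. So at a saddle-node $x$ the function $f$ does not change sign. We can then remove $x$ by passing to $Z_\eps=Z\pm\eps\chi\p_v$, $\eps>0$, where the sign is that of $f$ and $\chi\ge0$ is a bump function supported as close to $x$ as we wish. If $x$ is a saddle, we put $Z_\eps=Z$.

\begin{lemma}\label{lm:pass}
Let $a$ lie on a trajectory ending at an isolated zero $x$, and $b$ on a trajectory starting at $x$. As $\eps\to0$, there are orbit arcs of $Z_\eps$ whose ends tend to $a$ and $b$, and which lie in arbitrarily small neighborhoods of the broken trajectory $axb$.
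\end{lemma}

\begin{proof}
For a saddle, take orbits in the sector between the two trajectories. Let $x$ be a negative saddle-node, and $D$ a small square around it in the topological model $-u\p_u+v^2\p_v$. The $Z_\eps$-orbit of $a$ enters $D$. It leaves $D$ again by the Poincar\'e--Bendixson theorem, because $Z_\eps$ has no zeros there. The time it spends in $D$ tends to infinity as $\eps\to0$. Hence any limit of the exit points has its whole backward $Z$-orbit in $D$, and so lies on the unique outgoing trajectory, which leads to $b$. For a positive saddle-node, reverse time.
\end{proof}

An orbit arc ending near a regular point $b$ can be joined to one starting near $b$ by sliding the orbits sideways in a fixed small flow box around $b$. We call this perturbation a \emph{shift}. It is $C^\infty$-small when both ends are close to $b$.

\begin{lemma}\label{lm:acyclic}
Every trajectory of $Z\in\TT^0$ starts and ends at a zero, and the non-constant trajectories form no oriented cycle.
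\end{lemma}

\begin{proof}
Given a shortest cycle, apply Lemma \ref{lm:pass} at each of its vertices and join the resulting arcs by shifts. We get a field in $\TT$ with a closed orbit, which is impossible. The first claim now follows from the Poincar\'e--Bendixson theorem.
\end{proof}

A set $I$ of zeros is called \emph{lower} if every trajectory which ends in $I$ also starts in $I$. An ordering $x_1,\dots,x_m$ of the zeros is \emph{admissible} if all the sets $I_i=\{x_1,\dots,x_i\}$ are lower. By Lemma \ref{lm:acyclic}, every lower set is an initial segment of an admissible ordering.

For a lower set $I$, let $R_I$ be the union of the trajectories ending in $I$, and $A_I$ the union of those starting outside $I$; constant trajectories are included. Lemma \ref{lm:acyclic} says that the zeros form a Morse decomposition. Hence $(A_I,R_I)$ is an attractor--repeller pair \cite[Chapter II]{Co78}. This means that the two sets are compact and disjoint, and that the flow $Z^t$ takes any compact set disjoint from $R_I$ into any neighborhood of $A_I$ for all large $t$. The same holds for $Z^{-t}$ with $A_I$ and $R_I$ interchanged.

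\subsection{Lyapunov functions}

We call $\phi$ a \emph{Lyapunov function} for $Z$ if
$$d\phi=g(Z,\cdot)$$
for a smooth field $g$ of bilinear forms which is \emph{positive}, that is, $g(X,X)>0$ for $X\neq0$. The forms need not be symmetric. This formulation is taken from \cite{MQR98,Ci24}. Its advantage for us is that every function $\phi'$ close to $\phi$ is Lyapunov for a field $Z'$ close to $Z$, namely the one given by $d\phi'=g(Z',\cdot)$. If $\phi'$ is Morse, its minima, saddles and maxima are non-degenerate sources, saddles and sinks of $Z'$.

\begin{lemma}\label{lm:Lyap}
Let $x_1,\dots,x_m$ be an admissible ordering for $Z\in\TT^0$. Then the fields $Y$ close to $Z$ have Lyapunov functions $\phi_Y$, with forms $g_Y$, such that $(\phi_Y,g_Y)$ depends continuously on $Y$ and $\phi_Z(x_i)=i$.
\end{lemma}

\begin{proof}
We first define Lyapunov functions $\psi_Y$ near the zeros of $Z$. Near a degenerate zero, write $Y$ in the form \eqref{eq:local} and set
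$$\psi_Y=\frac{A^2}{2\mu}+\int_0^vf,\qquad g=du\otimes\Bigl(\frac{dA}{\mu}-\ell\,dv\Bigr)+dv\otimes dv .$$
Then $d\psi_Y=g(Y,\cdot)$. For $Y=Z$ the form $g$ is Euclidean at the origin, so it is positive nearby.

Near a non-degenerate zero, write $Y(w)=M(w)(w-x_Y)$, where $x_Y$ is the zero of $Y$ and $M$ is an invertible matrix. The linear part $L$ of $Z$ has no imaginary eigenvalues, so some symmetric form $Q$ satisfies $Q(w,Lw)>0$ for $w\ne0$. Set $\psi_Y=\frac12Q(w-x_Y,w-x_Y)$ and $g=Q(M^{-1}\cdot,\cdot)$.

Let $\chi$ be a cut-off function supported where these formulas apply, and equal to $1$ on an open neighborhood $V$ of the zeros. For $1\le i<m$ choose $k_i:S\to[0,1]$ equal to $0$ near $R_{I_i}$ and to $1$ near $A_{I_i}$. Put
$$h_i=\frac1{2T}\int_{-T}^Tk_i\circ Z^t\,dt,\qquad\text{so that}\qquad dh_i(Z)=\frac{k_i\circ Z^T-k_i\circ Z^{-T}}{2T}.$$
For large $T$ the map $Z^{2T}$ takes the support of $k_i$ into $\{k_i=1\}$, and hence $dh_i(Z)\ge0$. A regular point whose trajectory starts at $x_i$ lies in neither $A_{I_i}$ nor $R_{I_i}$. So it has a neighborhood on which $dh_i(Z)>0$ for all large $T$. Therefore, for large $T$, the function $h=1+\sum h_i$ satisfies $dh(Z)\geq0$, with strict inequality on $S\setminus V$. Moreover $h=i$ near $x_i$.

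Set $\phi_Y=h+\eps\chi\psi_Y$, with $\eps>0$ so small that $d\phi_Z(Z)>0$ at all regular points. Near the zeros $d\phi_Y=\eps\,d\psi_Y$, so a positive form is already given there. Outside a smaller neighborhood of the zeros we have $d\phi_Y(Y)>0$ for $Y$ close to $Z$, and we take the form
$$\frac{d\phi_Y\otimes d\phi_Y}{d\phi_Y(Y)}+\iota_Y\omega\otimes\iota_Y\omega .$$
A partition of unity combines the two forms into $g_Y$.
\end{proof}

A \emph{component} of a lower set $I$ is a component of the graph whose vertices are the points of $I$ and whose edges are the trajectories between them. Components are again lower sets.

The domain $U_i=\{\phi_Z\le i+\frac12\}$ contains exactly the zeros from $I_i$, and $Z$ points outward along its boundary. \emph{The components of $U_i$ correspond bijectively to those of $I_i$.} Indeed, $R_{I_i}\subset U_i$ is the disjoint union of the compact connected sets $R_J$, where $J$ runs over the components of $I_i$. A component $W$ of $U_i$ meets $R_{I_i}$ in $\bigcap_{t\ge0}Z^{-t}(W)$, and this nested intersection of continua is non-empty and connected.

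\section{Ordering the singular points}\label{sec:order}

Fix $Z\in\TT^0$. For a set $I$ of zeros, let $d_+(I)$ be the sum of the indices of the positive zeros in $I$.

\begin{lemma}\label{lm:ineq}
Every non-empty lower set has $d_+\ge1$. The set of all zeros has $d_+=1$.
\end{lemma}

\begin{proof}
Write the set as $I_i$ for an admissible ordering, and perturb $Z$ to a Morse--Smale field in $\TT$. This does not change the sum of the indices of the positive zeros in $U_i$. The domain $U_i$ is still backward invariant. So its positive zeros, with their stable manifolds, form a non-empty subgraph of the tree of Theorem \ref{thm:Giroux}. The Euler characteristic of this subgraph is $d_+(I_i)$. For $i=m$ the subgraph is the whole tree.
\end{proof}

Call a lower set \emph{balanced} if each of its components has $d_+=1$.

\begin{prop}\label{prop:key}
There is an admissible ordering for which all the sets $I_i$ are balanced.
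\end{prop}

\begin{proof}
List the sources first. It then suffices to enlarge by one point a balanced set $I$ which contains all the sources but not all the zeros. Let $I$ have $n$ components, and let $H$ be the set of positive saddles outside $I$. By Lemma \ref{lm:ineq}, $H$ has $n-1$ elements.

Suppose that both incoming separatrices of some $x\in H$ start in $I$. They start in different components, since otherwise we would get a non-empty lower set with $d_+=0$. So $I\cup\{x\}$ is balanced.

Otherwise at most $n-1$ trajectories go from $I$ to $H$. Hence \emph{some component $J$ of $I$ sends no trajectory to $H$.} Suppose that some $x\notin I$ receives all its incoming trajectories from $J$. Then $x\notin H$, so $x$ does not contribute to $d_+$, and $I\cup\{x\}$ is balanced.

In the remaining case every zero $x\notin I$ has an incoming trajectory $\gamma_x$ which does not start in $J$. We show that this is impossible. Looking at the first zero outside $I$ in an admissible ordering, we see that $I\setminus J\neq\varnothing$. The set $I'=(I\setminus J)\cup H$ is thus non-empty, and
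$$d_+(I')=(n-1)-(n-1)=0 .$$
We will make $I'$ a lower set by a small perturbation supported away from $I'$. This will contradict Lemma \ref{lm:ineq}.

Let $U$ be a domain whose zeros are those of $I\setminus J$, with $Z$ pointing outward along $\p U$. Mark all the $\gamma_x$ and all the incoming separatrices of the points of $H$. None of these finitely many trajectories starts in $J$. So each of them either comes from $U$ or starts at a zero outside $I$. We reroute those of the second kind, keeping track of a marked trajectory by its final segment.

Treat the zeros $x\notin I$ in an admissible order. When we reach $x$, the trajectory $\gamma_x$ already comes from $U$, because originally it started in $I\setminus J$ or at a zero treated earlier. If some marked trajectories start at $x$, choose a point $b$ on each of them, and a point $a\in\gamma_x\cap\Int U$. Apply Lemma \ref{lm:pass}, and join the arcs it provides to these trajectories by shifts at the points $b$. Now they too come from $U$. The perturbation is supported as close as we wish to $x$ and to the points $b$. So we can make it miss $U$, the other zeros and the other marked trajectories. The only exception is $\gamma_x$ when $x$ is a saddle-node; then $x$ disappears and we unmark $\gamma_x$.

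At the end we have a field in $\TT^0$ for which all trajectories ending in $I'$ come from $U$. So $I'$ is a lower set.
\end{proof}

\section{Taming functions}\label{sec:taming}

A \emph{signed function} is a pair $(\phi,\sigma)$ of functions on $S$ such that $\sigma\ne0$ at the critical points of $\phi$. Each critical point is given the sign of $\sigma$. Call $\phi$ \emph{generic} if it is Morse with distinct critical values. A saddle of a generic function is \emph{merging} if it joins two components of the sublevel set. On the sphere, this happens exactly when it turns two level circles into one.

For generic $\phi$, call $(\phi,\sigma)$ \emph{simple} if its positive critical points are exactly the minima and the merging saddles. In general, call $(\phi,\sigma)$ \emph{simple} if $(\phi',\sigma)$ is simple for all generic $\phi'$ sufficiently $C^\infty$-close to $\phi$. This is an open condition on $(\phi,\sigma)$. A Lyapunov function $\phi$ \emph{tames} $Z$ if $(\phi,\div Z)$ is simple. These notions adapt those of \cite{El92,EM21} to degenerate critical points.

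\begin{lemma}\label{lm:tame}
Let $Z\in\TT^0$, and apply Lemma \ref{lm:Lyap} to the ordering of Proposition \ref{prop:key}. Then $\phi_Y$ tames $Y$ for all $Y$ close to $Z$.
\end{lemma}

\begin{proof}
By openness it suffices to consider $Y=Z$. Let $\phi'$ be generic and close to $\phi_Z$. It is Lyapunov for a field close to $Z$, so its minima are positive and its maxima are negative. For a regular value $c$ of $\phi'$ put
$$\delta(c)=\#\{\text{minima below }c\}-\#\{\text{positive saddles below }c\}-b_0(\{\phi'\le c\}).$$
This number drops by $1$ at a positive saddle which is not merging, grows by $1$ at a negative saddle which is merging, and does not change otherwise. We have $\delta(i+\frac12)=d_+(I_i)-b_0(U_i)=0$ for $0\le i\le m$. The critical points between the levels $i-\frac12$ and $i+\frac12$ are close to $x_i$, so they all have the same sign. Hence $\delta$ is monotone between these levels, and therefore zero. Thus a saddle is positive if and only if it is merging.
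\end{proof}

To pass to families we use convexity, as in \cite{EM21}. We express it through spanning trees. Let $\psi$ be a generic Lyapunov function for a Morse--Smale field. Let $\Gamma$ be the graph whose vertices are the sources and whose edges are the stable manifolds of all the saddles. Give the edge through a saddle $x$ the weight $\psi(x)$. The saddle is merging if and only if the ends of its edge are not connected by edges of smaller weight. By Kruskal's algorithm \cite{Kr56},
\begin{equation}\label{eq:tree}
\text{\emph{the merging saddles form the unique spanning tree of $\Gamma$ of least weight.}}
\end{equation}

\begin{prop}\label{prop:family}
Any family $Z_p\in\TT^0$, parameterized by a compact manifold $P$, has a family of taming functions $\phi_p$, together with a family of positive forms $g_p$ such that $d\phi_p=g_p(Z_p,\cdot)$.
\end{prop}

\begin{proof}
Cover the family by finitely many open sets $O_j$ of vector fields, on which Lemma \ref{lm:tame} provides taming functions $\phi^j_Y$ with forms $g^j_Y$. Take a partition of unity $\rho_j$ subordinate to the induced cover of $P$, and put
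$$\phi_p=\sum\rho_j(p)\,\phi^j_{Z_p},\qquad g_p=\sum\rho_j(p)\,g^j_{Z_p}.$$
Only simplicity has to be checked. Fix $p$, discard the indices with $\rho_j=0$, and number the rest starting from $1$. Let $\phi'$ be generic and close to $\phi_p$, and define $Y$ by $d\phi'=g_p(Y,\cdot)$. As before, the minima of $\phi'$ are positive and its maxima are negative.

Put $(\psi_j,g_j)=(\phi^j_Y,g^j_Y)$ for $j>1$, and define $(\psi_1,g_1)$ by the equations
$$\phi'=\sum\rho_j\psi_j,\qquad g_p=\sum\rho_jg_j .$$
For every $j$ we then have $d\psi_j=g_j(Y,\cdot)$, and $(\psi_j,g_j)$ is close to $(\phi^j_{Z_p},g^j_{Z_p})$. So each $\psi_j$ is a Morse Lyapunov function for $Y$, and $(\psi_j,\div Z_p)$ is simple. Perturb $Y$ away from its zeros to make it Morse--Smale, keeping all these functions Lyapunov.

By adding small constants near its critical points, we can approximate $\psi_j$ by generic simple Lyapunov functions for $Y$. Hence \eqref{eq:tree} shows that the positive saddles form a spanning tree of $\Gamma$ which minimizes the $\psi_j$-weight, for every $j$. This tree then minimizes the $\phi'$-weight as well. By \eqref{eq:tree} again, it consists of the merging saddles of $\phi'$.
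\end{proof}

\section{Extension of simple functions to the ball}\label{sec:ext}

An \emph{extension} of a signed function $(\phi,\sigma)$ is a function $\Phi:B\to\R$ without critical points such that $\Phi|_S=\phi$, and such that the inward derivative $\p_s\Phi$ has the sign of $\sigma$ at the critical points of $\phi$. This section follows the idea of \cite[Section 4]{EM21}.

\begin{lemma}\label{lm:generic-ext}
Let $(\phi,\sigma)$ be generic and simple.
\begin{itemize}
\item[(i)] It has an extension.
\item[(ii)] A family of extensions $\Phi_q$, $q\in S^k$, which agree on a collar $N$ of $S$, can be deformed through extensions to a constant family, without being changed near $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Cut $S$ along regular levels which separate the critical values. Each piece, with the function on it, is diffeomorphic to the curved part of the boundary of a standard solid in $\R^3$, with the height function. The solids are a cylinder, a bowl and a pair of trousers, the last two either way up. The rest of their boundary consists of horizontal discs. The height increases inward precisely at the minima and at the merging saddles.

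Glue the solids along the horizontal discs, extending the identifications of the boundary circles. The gluing pattern is a tree, because $S$ is a sphere. So we get a ball whose boundary is identified with $S$. By Smale's theorem this identification extends to a diffeomorphism with $B$.

(ii) Near a critical point of $\phi$ there are coordinates in which $\Phi_q$ is the height $z$ and $S$ is the graph of a function $Q(u,v)$, quadratic up to a constant. The ball is $\{z\ge Q\}$ if the point is positive, and $\{z\le Q\}$ if it is negative. So the level set of $\Phi_q$ changes as follows as the level rises.
\begin{itemize}
\item[-] At a minimum a disc is born, and at a maximum a disc dies.
\item[-] At a positive saddle a band joins two different boundary circles.
\item[-] At a negative saddle the level set is cut along an arc.
\end{itemize}
By induction, every regular level is a disjoint union of discs. The same holds for a critical level, except that one component is a point, or a pair of discs touching at the saddle.

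Let $\Phi$ be one member of the family. A \emph{matching} over an interval $J$ is a family of diffeomorphisms $h_q:\Phi^{-1}(J)\to\Phi_q^{-1}(J)$ such that $\Phi_q\circ h_q=\Phi$ and $h_q$ is the identity near $S$.

A matching exists near any value $c$. Indeed, a thin neighborhood of $\phi^{-1}(c)$ in $\Phi_q^{-1}(c)$ lies in $N$, and so does not depend on $q$. The rest of $\Phi_q^{-1}(c)$ consists of smooth discs, one for each inner boundary circle of this neighborhood. They form disc bundles over $S^k$ which are trivialized near the boundary. By Smale's theorem the trivializations extend, and this defines $h_q$ on the level $c$. Now continue all the $\Phi_q$ slightly beyond $S$ by the same function. Propagate $h_q$ to nearby levels by the flows of the fields $\nabla\Phi_q/|\nabla\Phi_q|^2$, which agree near $S$.

Matchings over two overlapping intervals can be spliced. Indeed, over a short interval $J$ of regular values in the overlap, they differ by a map from $S^k\times J$ to a product of copies of $\Diff_0(\R^2)$. By Smale's theorem we can make this map the identity near one end of $J$ without changing it near the other.

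Finitely many splicings give a family $h_q\in\Diff_0(\Int B)$ with $\Phi_q=\Phi\circ h_q^{-1}$. By Hatcher's theorem this family contracts to the identity.
\end{proof}

\begin{prop}\label{prop:ext}
Let $(\phi_p,\sigma_p)$ be a family of simple signed functions, parameterized by a compact manifold $P$. Any family of extensions $\Phi_p$ given over $\p P$ can be continued over $P$.
\end{prop}

\begin{proof}
We first show that the space $E$ of extensions of one simple pair $(\phi,\sigma)$ is weakly contractible. The function $\Phi^0=\phi+s\sigma$ has no critical points on a thin collar of $S$.

Any compact family in $E$ can be deformed so as to agree with $\Phi^0$ near $S$. To do this, replace $\Phi$ by $\Phi+t\chi(s)(\Phi^0-\Phi)$, $t\in[0,1]$. Here $\chi$ is a cut-off function with small support, equal to $1$ near $0$, and such that $|s\chi'(s)|$ is uniformly small. No critical points appear, because convex combinations of $d\Phi$ and $d\Phi^0$ do not vanish along $S$, while $\Phi^0-\Phi=O(s)$.

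There are spheres $S'\subset\Int B$, arbitrarily $C^\infty$-close to $S$, on which $\Phi^0$ is generic. Its restriction to $S'$, signed by the inward derivative, is simple by the definition of simplicity. Apply Lemma \ref{lm:generic-ext} to the ball bounded by $S'$. Part (i), followed by the above deformation near $S'$, shows that $E\neq\varnothing$. Given a map $S^k\to E$, we first make it agree with $\Phi^0$ on a collar, then choose $S'$ inside this collar, and contract the map by part (ii).

Now let $p$ vary. The pairs $(p,\Phi)$, where $\Phi$ is an extension of $(\phi_p,\sigma_p)$, form an open subset of the trivial affine bundle over $P$ with fibers $\{\Phi:\Phi|_S=\phi_p\}$. So their projection to $P$ is a \emph{microfibration}: homotopies of discs can be lifted for a short time. A microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{We05}. Since the fibers are weakly contractible, the given section over $\p P$ extends.
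\end{proof}

\section{Extension of contact structures to the ball}\label{sec:fill}

Call a contact form \emph{round} if it equals $a\,dz+b\,r^2d\theta$ with constants $a,b>0$.

\begin{prop}\label{prop:fill}
Let $\alpha_p$ be a family of tight contact forms on $\R^3$, parameterized by a compact manifold $P$. Suppose that the fields $Z_p$ have finitely many zeros, and that $\alpha_p$ is round near $S$ for $p$ near $\p P$. Then there is a family of contact forms $\alpha'_p$ on $B$ such that
\begin{itemize}
\item[-] $\ker\alpha_p'$ and $\ker\alpha_p$ have the same infinite jet along $S$;
\item[-] $\alpha'_p$ is round on the whole ball for $p\in\p P$.
\end{itemize}
\end{prop}

The proof uses forms whose differential is positive on the levels of an extension.

\begin{lemma}\label{lm:area}
Let $\alpha$ be a contact form whose field $Z$ has finitely many zeros. Let $\phi$ be a Lyapunov function for $Z$, and $\Phi$ an extension of $(\phi,\div Z)$. Then there is a $1$-form $\gamma$ on $B$ which is a positive multiple of $\alpha$ near $S$ and satisfies $d\Phi\wedge d\gamma>0$.
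\end{lemma}

\begin{proof}
At a zero of $Z$ we have $d\Phi\wedge d\alpha=\p_s\Phi\cdot\div Z\;ds\wedge\omega>0$. For every other point $y\in B$ we will find a form $\eta$ which is a non-negative multiple of $\alpha$ near $S$, and such that $d\Phi\wedge d\eta\geq0$, with strict inequality at $y$. By compactness we can then take $\gamma=\alpha+C\sum\eta_i$, for finitely many such forms and a large constant $C$. Note that along $S$
\begin{equation}\label{eq:bdry}
\alpha\wedge ds\wedge d\Phi=d\phi(Z)\,ds\wedge\omega .
\end{equation}
So at the regular points of $Z$, the intersection $\ker\alpha\cap\ker d\Phi$ is a line transverse to $S$.

Continue $\Phi$ without critical points to a slightly larger open ball. The component of the level surface through $y$ is not contained in $B$. Otherwise it would be a closed surface, and $\Phi$ would have an extremum inside it. This component stays connected when the zeros of $Z$ are removed. Hence $y$ is joined to a regular point of $Z$ by an embedded arc in $B$ on which $\Phi$ is constant. We may assume that the arc meets $S$ only at its end, and is tangent to $\ker\alpha$ near that end. Prolong it slightly backward beyond $y$.

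Extend the velocity of the arc to a field tangent to the levels of $\Phi$, and also tangent to $\ker\alpha$ near $S$. Its flow gives coordinates $(u,v,\Phi)$, $u\le0$, on a tube around the arc, such that the field is $\p_u$ and $S=\{u=0\}$. Choose the sign of $v$ so that $\alpha(\p_v)>0$ on $S$. Then $du\wedge dv\wedge d\Phi>0$ by \eqref{eq:bdry}. Near $S$ the form $\alpha$ is a positive multiple of $dv+k\,d\Phi$ for some function $k$. Extend $k$ over the tube, and put
$$\eta=\chi_1(u)\,\chi_2(v,\Phi)\,(dv+k\,d\Phi).$$
Here $\chi_2\ge0$ is a bump function which is positive on the arc. The function $\chi_1$ is non-decreasing, vanishes near the inner end of the tube, and has positive derivative at $y$. Then $d\Phi\wedge d\eta=\chi_1'\chi_2\,du\wedge dv\wedge d\Phi$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fill}]
Take taming functions $\phi_p$ from Proposition \ref{prop:family}. For $p$ near $\p P$, let $\bar\alpha_p$ be the round form which agrees with $\alpha_p$ near $S$. For these $p$ the function $dz(Z_p)$ is a positive multiple of $r^2$. So the only zeros of $Z_p$ are a non-degenerate source at the south pole and a non-degenerate sink at the north pole, and every Lyapunov function is taming. The function $z|_S$ is Lyapunov: near a pole write $dz=Q_w(w,\cdot)$ and $Z_p=M(w)w$, and take $g=Q_w(M^{-1}\cdot,\cdot)$ as in Lemma \ref{lm:Lyap}. By linear interpolation we may therefore assume that $\phi_p=z|_S$ on $\p P$. Proposition \ref{prop:ext} gives extensions $\Phi_p$ of $(\phi_p,\div Z_p)$ with $\Phi_p=z$ on $\p P$.

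The conclusion of Lemma \ref{lm:area} can be achieved locally in $p$. Indeed, suppose that $\gamma$ works for $p$ and equals $f\alpha_p$ on a collar. Let $\chi$ be a cut-off function supported in the collar and equal to $1$ near $S$. Then $\gamma+\chi f(\alpha_{p'}-\alpha_p)$ works for $p'$ close to $p$. For $p$ near $\p P$ the form $\bar\alpha_p$ works, since $dz\wedge d\bar\alpha_p>0$. The conditions on $\gamma$ are convex. So a partition of unity on $P$ gives a family $\gamma_p$ which satisfies them, with $\gamma_p=\bar\alpha_p$ on a neighborhood $P_0$ of $\p P$.

We now drop the index $p$; all the constants below are uniform by compactness. Let $\Omega$ be the volume form. We have $d\Phi\wedge d\gamma\ge c_0\Omega$ for some $c_0>0$. We claim that, for some $K>0$,
\begin{equation}\label{eq:error}
\gamma\wedge ds\wedge d\Phi\ge-Ks^2\,\Omega\quad\text{on }B .
\end{equation}
It suffices to check this on a collar. There the left side equals $ds\wedge d\phi_s\wedge\beta_s$, where $\phi_s$ and $\beta_s$ are the restrictions of $\Phi$ and $\gamma$ to the concentric spheres. We have $d\phi_s=g(Z,\cdot)+O(s)$ and $\beta_s=f\iota_Z\omega+O(s)$, with $f>0$. Hence
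$$d\phi_s\wedge\beta_s\ \ge\ \bigl(c_1|Z|^2-c_2s|Z|-c_2s^2\bigr)\,\omega\ \ge\ -\Bigl(c_2+\frac{c_2^2}{4c_1}\Bigr)s^2\,\omega$$
for some $c_1,c_2>0$, which proves \eqref{eq:error}.

Choose $\kappa:P\to[0,1]$ equal to $0$ on $\p P$ and to $1$ outside $P_0$. Put $\tau=c_0/(2K)$ and
$$\alpha'=\gamma+\rho(s)\,d\Phi,\qquad \rho(s)=C\kappa\,e^{-\tau/s},\quad C>0.$$
Since $s^2\rho'=\tau\rho$, inequality \eqref{eq:error} gives
$$\alpha'\wedge d\alpha'=\gamma\wedge d\gamma+\rho\,d\Phi\wedge d\gamma+\rho'\,\gamma\wedge ds\wedge d\Phi\ \ge\ \gamma\wedge d\gamma+\tfrac12c_0\rho\,\Omega .$$
The form $\gamma\wedge d\gamma$ is positive on a collar of $S$ for all $p$, and on the whole ball for $p\in P_0$. Elsewhere the last term dominates when $C$ is large. So $\alpha'$ is a contact form. The function $\rho$ vanishes to infinite order on $S$, and $\alpha'_p=\bar\alpha_p$ for $p\in\p P$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

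The tight structures which are standard outside a given ball form a metrizable Fr\'echet manifold, and hence an absolute neighborhood retract \cite{Pa66}. The space $\Tight_0(\R^3)$ is the direct limit of a sequence of closed inclusions of such spaces. So it has the homotopy type of a CW complex, and each compact subset lies in one term of the sequence. It therefore suffices to deform an arbitrary family $\xi_\lambda$, $\lambda\in S^k$, $k\ge0$, to the constant family $\zeta_0$.

Translations along the $z$-axis preserve $\zeta_0$. After a translation and a smoothing in $\lambda$, we may assume that $\xi_\lambda=\ker\alpha_\lambda$, where $\alpha_\lambda$ is smooth in $\lambda$ and equals $dz+r^2d\theta$ outside a compact subset of a shell $\{1<r^2+z^2<R^2\}$. For $(\lambda,t)\in P=S^k\times[1,R]$, let $\alpha_{\lambda,t}$ be the pull-back of $\alpha_\lambda$ under the dilation by $t$. This form is round near $S$ when $t$ is close to $1$ or to $R$.

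We may assume that all the fields $Z_{\lambda,t}$ have finitely many zeros. Indeed, at a non-isolated zero all derivatives of the function $f$ in \eqref{eq:local} vanish. Consider the $n$-jets of fields at a zero with linear part of rank $1$ and non-zero trace, for which $f'(0)=\dots=f^{(n)}(0)=0$. They form a submanifold of codimension $n+2$ in the jet bundle. For $n=k+2$ this exceeds $\dim(P\times S)=k+3$, so by Thom's transversality theorem a small perturbation of the family avoids it. No perturbation is needed near $\p P$. Since the spheres $tS$ are disjoint, the perturbation is induced by a small change of the forms $\alpha_\lambda$ inside the shell.

Proposition \ref{prop:fill} now provides contact forms $\alpha'_{\lambda,t}$ on $B$. Let $\xi_{\lambda,t}$ be equal to $\xi_\lambda$ outside the ball $tB$, and to the image of $\ker\alpha'_{\lambda,t}$ under the dilation inside it. The infinite jets agree along $tS$, so this is a continuous family of smooth contact structures, standard outside $RB$. A round contact structure is determined by its values along $S$. Hence $\xi_{\lambda,t}=\zeta_0$ on $tB$ for $t=1$ and for $t=R$, that is,
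$$\xi_{\lambda,1}=\xi_\lambda,\qquad \xi_{\lambda,R}=\zeta_0 .$$
By Gray's theorem all the structures $\xi_{\lambda,t}$ are tight. Theorem \ref{thm:main} is proved.\qed

\end{document}
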